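\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\su}{\operatorname{sp}}
\newcommand{\spb}{\operatorname{sp}_{\mathrm b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{^{\mathsf T}}
\numberwithin{equation}{section}
\title{Sharp lower bounds for cuts and bisections\\in terms of the number of triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every graph with $m$ edges and at most $T$ triangles, where
$T\ge m^{6/5}\log m$, has a cut with at least $m/2+(1-o(1))m^2/(6T)$ edges.
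For bisections of $n$-vertex graphs with maximum degree $o(n)$, the same
bound holds when $T\ge m^{4/3}\log m$, but for $T=o(m^{4/3})$ the correct
second term is $m^2/(8T)$. All these constants are best possible for
$T=o(m^{3/2})$. Thus there is a range in which the balance requirement costs
asymptotically a quarter of the guaranteed surplus. We also show that it
costs nothing when the degrees are moderate: if the edges of a weighted graph
lie in $t$ triangles on average and the maximum degree is both $o(t^2/\log t)$
and $o(n)$, then disjoint cliques are asymptotically extremal for bisections.
This extends to partitions into any number of parts of prescribed sizes.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and simple, and logarithms are natural. Let $G=(V,E)$ have
$n$ vertices, $m$ edges and edge weights $w:E\to\mathbb R_{\ge0}$ with total
$w(G)>0$. An unweighted graph has unit weights. The \emph{surplus} $\su(G)$ is
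the maximum weight of a cut minus $w(G)/2$. The \emph{bisection surplus}
$\spb(G)$ is defined in the same way, using only cuts whose sides differ in
size by at most one.

Gerke, Gutin, Yeo and Zhou~\cite{GGYZ2} recently proved that
$\spb(G)\ge w(G)/(2k)$ whenever $\Delta(G)\le k$ and $k$ is odd. This settled
their conjecture from~\cite{GGYZ1} and extended unweighted results of
Bollob\'as and Scott~\cite{BS}, Lee, Loh and Sudakov~\cite{LLS}, and Guo and
Gutin~\cite{GG}. The clique $K_{k+1}$ attains the bound even for unrestricted
cuts. Two questions suggest themselves. Which feature of cliques makes them
extremal? And how far does the agreement between cuts and bisections extend?
We answer both asymptotically, in terms of triangles.

Write $t(uv)$ for the number of common neighbors of $u$ and $v$, and put
\[
 \bar t(G)=\frac1{w(G)}\sum_{uv\in E}w(uv)\,t(uv).
\]
Clearly $\bar t(G)\le\Delta(G)-1$. Let $\alpha=(\alpha_1,\dots,\alpha_r)$ be a
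probability vector with $r\ge2$ positive entries, and let
\[
 \alpha_*=\min_i\alpha_i,\qquad g=1-\sum_i\alpha_i^2 .
\]
An \emph{$\alpha$-partition} is a partition $(V_1,\dots,V_r)$ of $V$ with
$|V_i|\in\{\lfloor\alpha_in\rfloor,\lceil\alpha_in\rceil\}$ for all $i$. Its
\emph{weight} is the total weight of the edges joining different parts.
Bisections correspond to $\alpha=(1/2,1/2)$, for which $g=1/2$.

Our first theorem replaces the maximum degree by $\bar t(G)$, and allows the
degrees to be almost quadratically larger.

\begin{theorem}\label{thm:weighted}
For every $\eps>0$ there is $\delta>0$ such that the following holds for all
$r$ and $\alpha$. Let $3\le t\le k$ and $k\log t\le\delta\alpha_*t^2$. Let $G$
be a weighted graph with $\Delta(G)\le k$ and $\bar t(G)\le t$, and suppose that
$k\le\delta n$ or that $G$ is $k$-regular. Then $G$ has an $\alpha$-partition
of weight at least
\[
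 g\Bigl(1+\frac{1-\eps}{t}\Bigr)w(G).
\]
In particular, taking $\alpha=(1/2,1/2)$ gives $\spb(G)\ge(1-\eps)w(G)/(2t)$.
\end{theorem}

The coefficient is asymptotically best possible. If $G$ is an unweighted
disjoint union of copies of $K_{t+2}$ and the numbers $\alpha_in$ are integers,
then by convexity every $\alpha$-partition has weight at most
$g(1+1/(t+1))w(G)$. The star $K_{1,k}$ shows that some condition such as
$k\le\delta n$ is needed. For bisections, the bound on $k$ in terms of $t$ is
best possible apart from the factor $\log t$; see Section~\ref{sec:remarks}.

Our main result concerns unweighted graphs and needs no relation between the
degrees and the number of triangles. All asymptotic statements refer to
$m\to\infty$.

\begin{theorem}\label{thm:main}
Let $G$ be an unweighted graph with $m$ edges and at most $T$ triangles, where
$T\ge m^{6/5}\log m$. Then:
\begin{enumerate}[label=(\roman*)]
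\item $\su(G)\ge(1-o(1))\,m^2/(6T)$;
\item if $\Delta(G)=o(n)$, then $\spb(G)\ge(1-o(1))\,m^2/(8T)$;
\item if $\Delta(G)=o(n)$ and $T\ge m^{4/3}\log m$, then
$\spb(G)\ge(1-o(1))\,m^2/(6T)$.
\end{enumerate}
\end{theorem}

The smaller constant in (ii) cannot be avoided.

\begin{theorem}\label{thm:sharp}
Let $T=T(m)$ satisfy $T/m\to\infty$. In each of the following cases there are
graphs $G$ with $(1+o(1))m$ edges, $(1+o(1))T$ triangles and $\Delta(G)=o(n)$
that satisfy the stated inequality.
\begin{enumerate}[label=(\roman*)]
\item If $T=o(m^{3/2})$, then $\su(G)\le(1+o(1))\,m^2/(6T)$.
\item If $T=o(m^{4/3})$, then $\spb(G)\le(1+o(1))\,m^2/(8T)$.
\end{enumerate}
\end{theorem}

Among graphs with $\Delta(G)=o(n)$, the least bisection surplus is therefore
asymptotic to the least surplus when $m^{4/3}\log m\le T=o(m^{3/2})$, and to
three quarters of it when $m^{6/5}\log m\le T=o(m^{4/3})$.

Theorem~\ref{thm:main}(i) connects two classical results. Every graph has at
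most $(2m)^{3/2}/6$ triangles, and substituting this value gives
$\su(G)\ge(1-o(1))\sqrt{m/8}$, the asymptotic form of Edwards'
bound~\cite{Edwards}. At the other end, Alon~\cite{Alon} proved that the least
surplus of a triangle-free graph has order $m^{4/5}$. His examples show that
Theorem~\ref{thm:main} fails for $T=o(m^{6/5})$.

The study of surplus in graphs with few triangles goes back to
Shearer~\cite{Shearer} and to Alon, Krivelevich and Sudakov~\cite{AKS}. The
closest earlier results concern unrestricted cuts and hold up to constant
factors. Carlson, Kolla, Li, Mani, Sudakov and Trevisan~\cite{CKLMST} obtained
$\su(G)=\Omega(m^2/T)$ for graphs of degeneracy $O((T/m)^2)$. Glock, Janzer
and Sudakov~\cite{GJS} gave bounds for regular graphs in terms of the order,
the degree and the number of triangles. They also showed that a graph of
average degree $d$ with substantially fewer triangles than a random graph has
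surplus $\Omega(d^2)$.

We start from the vectors of~\cite{CKLMST}, which have a positive entry at a
vertex and small negative entries at its neighbors. Hyperplane rounding of
these vectors loses a constant factor, and we avoid the loss by projecting
them onto independent random colors. The main step is to make the result
exactly balanced. Either the imbalance can be projected away at negligible
cost, or the obstruction itself yields a much better balanced partition.

\section{Rounding preliminaries}\label{sec:prelim}

Let $\su_\alpha(G)$ be the maximum weight of an $\alpha$-partition minus
$g\,w(G)$. Norms are Euclidean unless indicated otherwise, $\one_X$ is the
indicator vector of $X$, $\one=\one_V$, and $J$ is the all-ones matrix. We set
$w(uv)=0$ for nonedges. For $f\in\mathbb R^V$, let
\[
 Q(f)=\sum_{uv\in E}w(uv)f_uf_v .
\]
Note that $g=\sum_i\alpha_i(1-\alpha_i)\ge\alpha_*$.

The first lemma is the pipage rounding of Ageev and Sviridenko~\cite{AS}. We
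include the short proof.

\begin{lemma}\label{lem:pipage}
Let $y_v\in\mathbb R^r$, $v\in V$, be probability vectors with
$\sum_vy_v=n\alpha$. Then
\[
 \su_\alpha(G)\ge\sum_{uv\in E}w(uv)\bigl(\|\alpha\|^2-\langle y_u,y_v\rangle\bigr).
\]
\end{lemma}

\begin{proof}
We make $y$ integral without increasing
$P(y)=\sum_{uv\in E}w(uv)\langle y_u,y_v\rangle$, keeping each sum
$\sum_vy_v(i)$ between $\lfloor\alpha_in\rfloor$ and $\lceil\alpha_in\rceil$.
Join $v\in V$ to $i\in\{1,\dots,r\}$ if $0<y_v(i)<1$. No $v\in V$ has degree
one in this bipartite graph. If the graph has an edge, it therefore contains a
cycle, or a path joining two leaves in $\{1,\dots,r\}$.

Add $+\tau$ and $-\tau$ alternately along this cycle or path. For each $i$, at
most two entries $y_v(i)$ change, and if two change then they move in opposite
directions. Hence $P$ is a concave function of $\tau$. The sum at a leaf has
only one nonintegral term, so it stays in its permitted interval while that
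term stays in $[0,1]$. The other sums do not change. We can thus move $\tau$,
without increasing $P$, until one more entry is integral. Repeating this gives
an $\alpha$-partition with weight at least $w(G)-P(y)$.
\end{proof}

Rare violations of nonnegativity can be repaired.

\begin{lemma}\label{lem:repair}
There is an absolute constant $C_0$ with the following property. Let
$z_v\in\mathbb R^r$, $v\in V$, be random vectors such that $\sum_vz_v=0$ and
the coordinates of each $z_v$ sum to zero. Suppose that, for every $v$, we have
$\E z_v=0$ and $\E\|z_v\|^4\le200$, and that $\alpha+z_v$ has a negative
coordinate with probability at most $\rho$. Then
\[
 \su_\alpha(G)\ge-\sum_{uv\in E}w(uv)\,\E\langle z_u,z_v\rangle
 -\frac{C_0\sqrt\rho}{\alpha_*}\,w(G).
\]
\end{lemma}

\begin{proof}
Call $v$ \emph{bad} if $\alpha+z_v$ has a negative coordinate. Let $y_v=\alpha$
if $v$ is bad, and $y_v=\alpha+z_v$ otherwise. The Cauchy--Schwarz inequality
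and the moment bound give
\[
 \E\langle y_u,y_v\rangle=\|\alpha\|^2+\E\langle z_u,z_v\rangle+O(\sqrt\rho).
\]
Let $S=\sum_vy_v-n\alpha=-\sum_{v\text{ bad}}z_v$ and
$\mu=\min\{1,\|S\|_\infty/(n\alpha_*)\}$. Again by Cauchy--Schwarz,
$\E\mu=O(\sqrt\rho/\alpha_*)$. The vector $\mu\alpha-(1-\mu)S/n$ is
nonnegative and has coordinate sum $\mu$. Hence the vectors
\[
 y'_v=(1-\mu)y_v+\mu\alpha-(1-\mu)S/n
\]
are probability vectors. They sum to $n\alpha$ and satisfy
$\langle y'_u,y'_v\rangle\le\langle y_u,y_v\rangle+2\mu$. Apply
Lemma~\ref{lem:pipage} to $y'$ and take expectations.
\end{proof}

The next lemma rounds a matrix close to the identity with almost no loss.
Rounding by a truncated linear function of a random projection is a standard
device; see Feige and Langberg~\cite{FL}. Here the projection is onto random
colors, so the diagonal term alone is already an integral solution.

\begin{lemma}\label{lem:lossless}
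Let $0<\eta,\lambda\le1$, and let $B\in\mathbb R^{V\times V}$ have all column
sums equal to zero. Suppose that every row of $B-I$ has squared norm at most
$\eta$ and that every entry of $B-I$ has absolute value at most $\eta$. Then
\[
 \su_\alpha(G)\ge-\frac{g}{(1+\lambda)^2}\sum_{uv\in E}w(uv)(BB\tr)_{uv}
 -C_0\,\alpha_*^{-3/2}\exp\Bigl(-\frac{\lambda^2\alpha_*}{8\eta}\Bigr)w(G).
\]
\end{lemma}

\begin{proof}
Give the vertices independent colors $c(x)$ with distribution $\alpha$. Let
$\xi_x=e_{c(x)}-\alpha$, where $e_i$ is the $i$th unit vector. Then
$\E\xi_x=0$, $\E\|\xi_x\|^2=g$ and $\|\xi_x\|^2\le2$. Put
\[
 z_v=\frac1{1+\lambda}\sum_xB_{vx}\xi_x .
\]
We have $\sum_vz_v=0$ and
$\E\langle z_u,z_v\rangle=g(1+\lambda)^{-2}(BB\tr)_{uv}$. The rows of $B$ have
norm at most $2$, so expanding the fourth power gives
$\E\|z_v\|^4\le3(2\cdot4)^2<200$. With $h_v=\sum_x(B-I)_{vx}\xi_x$,
\[
 (1+\lambda)(\alpha+z_v)=e_{c(v)}+\lambda\alpha+h_v .
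\]
Coordinate $i$ can be negative only if $h_v(i)<-\lambda\alpha_i$. Now $h_v(i)$
has variance at most $\eta\alpha_i$, and is a sum of independent centered terms
bounded by $\eta$. By Bernstein's inequality, this event has probability at
most $\exp(-\lambda^2\alpha_*/(4\eta))$. Since $r\le1/\alpha_*$, the result
follows from Lemma~\ref{lem:repair}.
\end{proof}

\section{Restoring the balance}\label{sec:balance}

A \emph{response matrix} for $G$ is a matrix $R\in[0,2]^{V\times V}$ with
$R_{vx}=0$ unless $vx\in E$. It need not be symmetric. For $t>0$, let
\begin{equation}\label{eq:Phi}
 \Phi(R,t)=\sum_{uv\in E}w(uv)
 \Bigl(\frac{R_{uv}+R_{vu}}{t}-\frac{(RR\tr)_{uv}}{t^2}\Bigr).
\end{equation}
Thus $g\,\Phi(R,t)$ is the main term that Lemma~\ref{lem:lossless} would give
for $B=I-R/t$. However, the column sums of this matrix may be far from zero.
The following lemma removes that difficulty.

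\begin{lemma}\label{lem:balance}
For every $\eps>0$ there is $\delta>0$ such that the following holds for all
$r$ and $\alpha$. Let
\[
 3\le t\le D\le k\le\delta n,\qquad D\log t\le\delta\alpha_*t^2 .
\]
Let $G$ be a weighted graph with $\Delta(G)\le k$ and $\bar t(G)\le3t$, and let
$R$ be a response matrix with at most $D$ nonzero entries in each row. Then
\[
 \su_\alpha(G)\ge g\Bigl(\Phi(R,t)-\frac{\eps\,w(G)}t\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume $\eps<1$, and it suffices to prove the inequality with $54\eps$
in place of $\eps$. Let $M=400/\eps^2$, and let $\delta$ be sufficiently small
in terms of $\eps$. Write $W=w(G)$ and $\Phi=\Phi(R,t)$. Note that
$\Phi\le4W/t$, and that the hypotheses give $g\ge\alpha_*\ge1/(\delta t)$.

Let $s_x=\sum_vR_{vx}\le2k$ be the column sums of $R$. For $j\ge0$, put
\[
 d_j=2^{-j}k,\qquad F_j=\{x\in V:\ d_j<s_x\le2d_j\}.
\]
Call $j$ \emph{light} if $|F_j|\le M2^{3j/2}t$, and \emph{heavy} otherwise. For
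heavy $j$, define
\[
 \pi_j(v)=\frac1{|F_j|}\sum_{x\in F_j}R_{vx},\qquad
 L_j=\sum_{u\in F_j}\sum_{v\in V}w(uv)\,\pi_j(v).
\]
The quantity $L_j$ will measure the cost of balancing the columns in $F_j$
against one another. We first show that a large cost gives a good partition
directly.

\begin{claim}\label{cl:win}
If some heavy $j$ has $|F_j|<D/\eps$ and $L_j\ge\eps2^{-j/4}W$, then
$\su_\alpha(G)\ge4gW/t$.
\end{claim}

\begin{proof}
Write $F=F_j$, and let
\[
 \kappa=\eps2^{-j/4},\qquad b=\min\{\kappa/8,\ d_j/|F|\},\qquad \beta=2d_j/n .
\]
Choose $x\in F$ uniformly at random, let $a$ be column $x$ of $R$, and put
\[
 f=a-b\one_F-\beta_x\one,\qquad \beta_x=\frac{s_x-b|F|}{n}\in[0,\beta].
\]
Then $\sum_vf_v=0$ and $\|f\|_\infty\le2$. Both $a$ and $b\one_F+\beta_x\one$
are nonnegative, so
\[
 Q(f)\le Q(a)-b\sum_{u\in F}\sum_vw(uv)a_v+(b+\beta)^2W .
\]
Since $\E[a_ua_v]\le4t(uv)/|F|$ and $\E a_v=\pi_j(v)$, we obtain
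\begin{equation}\label{eq:EQ}
 \E Q(f)\le\Bigl(\frac{12t}{|F|}-b\kappa+2b^2+2\beta^2\Bigr)W .
\end{equation}

Each of the three positive terms in the bracket is at most $b\kappa/4$. For
$2b^2$ this follows from $b\le\kappa/8$. As $j$ is heavy,
\[
 \frac{12t}{|F|}<\frac{12}{M2^{3j/2}}\le\frac{\kappa^2}{32}.
\]
Moreover, $k\ge D>\eps|F|>\eps M2^{3j/2}t$ gives $\kappa d_j\ge\eps^2Mt\ge48t$,
so that $12t/|F|\le\kappa d_j/(4|F|)$. Hence $12t/|F|\le b\kappa/4$. Finally,
$d_j/|F|>\eps2^{-j}$ gives
\[
 b\kappa\ge\eps^22^{-5j/4}/8,
\]
whereas $2\beta^2\le8\delta^24^{-j}$. So $2\beta^2\le b\kappa/4$ for
$\delta\le\eps/16$.

We also have $2^{5j/4}\le2^{3j/2}<D/(\eps Mt)\le\delta\alpha_*t$. By
\eqref{eq:EQ}, some choice of $x$ therefore satisfies
\begin{equation}\label{eq:goodf}
 Q(f)\le-\frac{b\kappa W}{4}\le-\frac{\eps^2W}{32\,\delta\alpha_*t}.
\end{equation}

It remains to turn $f$ into a partition. Order the parts so that
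$\alpha_1\ge\dots\ge\alpha_r$. Let $\zeta_{2i-1}=\alpha_{2i}$ and
$\zeta_{2i}=-\alpha_{2i}$ for $2i\le r$, and let $\zeta_r=0$ if $r$ is odd.
Then $\sum_i\zeta_i=0$, $|\zeta_i|\le\alpha_i$, and
\[
 \|\zeta\|^2\ge2\alpha_*\sum_i\alpha_{2i}\ge\alpha_*(1-\alpha_1)\ge\alpha_*g/2 .
\]
Apply Lemma~\ref{lem:pipage} to $y_v=\alpha+f_v\zeta/2$ and to
$y_v=\alpha-f_v\zeta/2$, and average the two bounds. The linear terms cancel,
and \eqref{eq:goodf} gives
\[
 \su_\alpha(G)\ge-\frac{\|\zeta\|^2}{4}Q(f)\ge\frac{\eps^2gW}{256\,\delta t}
 \ge\frac{4gW}{t}.\qedhere
\]
\end{proof}

As $\Phi\le4W/t$, we may assume that Claim~\ref{cl:win} does not apply. The
heavy indices with $|F_j|<D/\eps$ then contribute at most
$\eps W\sum_j2^{-j/4}\le7\eps W$ to the sum of the $L_j$. For every other heavy
index, $\pi_j(v)\le2D/|F_j|\le2\eps$ for all $v$, so these indices contribute
at most $4\eps W$ in total. Hence
\begin{equation}\label{eq:sumL}
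 \sum_{j\text{ heavy}}L_j\le11\eps W .
\end{equation}

Let $\Pi$ be the orthogonal projection onto the span of the restrictions of the
vector $s$ to the sets $F_j$ with $j$ heavy. These restrictions are nonnegative
and have disjoint supports, so $\Pi$ has nonnegative entries. If $u\in F_j$
with $j$ heavy, then
\begin{equation}\label{eq:RPi}
 0\le(R\Pi)_{vu}=\frac{s_u\sum_{x\in F_j}R_{vx}s_x}{\sum_{x\in F_j}s_x^2}
 \le4\pi_j(v)\le8 .
\end{equation}
All other columns of $R\Pi$ vanish. The vector $s^\circ=(I-\Pi)s$ is the
restriction of $s$ to the light classes, and
\[
 \|s^\circ\|^2\le\sum_{j\ge0}M2^{3j/2}t\cdot4d_j^2\le14Mtk^2 .
\]
Define
\[
 B_0=I-\frac{R(I-\Pi)}{t},\qquad q=B_0\tr\one=\one-\frac{s^\circ}{t},\qquad
 B=B_0-\frac1n\one q\tr .
\]
The column sums of $B$ are zero, and
\begin{equation}\label{eq:BB}
 (BB\tr)_{uv}=(B_0B_0\tr)_{uv}-\frac{(B_0q)_u+(B_0q)_v}{n}+\frac{\|q\|^2}{n^2}.
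\end{equation}

We bound the three terms in turn. Since $R\Pi R\tr$ has nonnegative entries,
for $u\ne v$ we have
\[
 (B_0B_0\tr)_{uv}\le-\frac{R_{uv}+R_{vu}}t+\frac{(RR\tr)_{uv}}{t^2}
 +\frac{(R\Pi)_{uv}+(R\Pi)_{vu}}t .
\]
By \eqref{eq:sumL} and \eqref{eq:RPi}, the weighted sum of the right-hand side
over all edges is at most $-\Phi+44\eps W/t$.

Next, every entry of $(I-\Pi)q=\one-\Pi\one-s^\circ/t$ is at most $1$. So every
entry of $R(I-\Pi)q$ is at most $2k$. Also $q_u\ge-2k/t$. Thus
$(B_0q)_u\ge-4k/t$, and the middle term of \eqref{eq:BB}, with its sign, is at
most $8\delta/t$. Finally,
\begin{equation}\label{eq:qnorm}
 \frac{\|q\|^2}{n^2}\le\frac1n+\frac{\|s^\circ\|^2}{t^2n^2}
 \le\frac{\delta+14M\delta^2}{t}.
\end{equation}
For small $\delta$, these estimates give
\begin{equation}\label{eq:value}
 -\sum_{uv\in E}w(uv)(BB\tr)_{uv}\ge\Phi-45\eps W/t .
\end{equation}

We now check the hypotheses of Lemma~\ref{lem:lossless}. By \eqref{eq:RPi} and
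$|q_x|/n\le1/t$, the entries of $B-I$ have absolute value at most $11/t$. The
rows of $R(I-\Pi)$ have norm at most $2\sqrt D$, because $I-\Pi$ is an
orthogonal projection. With \eqref{eq:qnorm}, this shows that the rows of $B-I$
have squared norm at most $8D/t^2+2/t$. So we may take
\[
 \eta=\frac{11D}{t^2}\le\frac{11\delta\alpha_*}{\log t},\qquad\lambda=\eps .
\]
For small $\delta$, the error term in Lemma~\ref{lem:lossless} is at most
\[
 C_0t^{3/2}t^{-5}W\le\eps gW/t,
\]
where we used $g\ge\alpha_*\ge1/t$ and $t\ge1/\delta$. Since $\Phi\le4W/t$, the
factor $(1+\eps)^{-2}$ reduces the right-hand side of \eqref{eq:value} by at
most $8\eps W/t$. Hence $\su_\alpha(G)\ge g(\Phi-54\eps W/t)$.
\end{proof}

\section{Dense subgraphs with few triangles}\label{sec:dense}

The following lemma lets us discard graphs of large degeneracy. It is a
balanced version, with a logarithmic loss, of the bound $\Omega(d^2)$
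in~\cite{GJS}. The idea of sampling neighborhoods comes from~\cite{Alon,AKS}.

\begin{lemma}\label{lem:dense}
There is $c>0$ such that the following holds for all large $m$. Let $G$ be an
unweighted graph with $m$ edges that has a subgraph of average degree at least
$D_0\ge3$. If $G$ has at most $cD_0^3/\log m$ triangles, then
$\spb(G)\ge cD_0^2/\log^2m$.
\end{lemma}

\begin{proof}
Let $T$ be the number of triangles and $\gamma=1/\log m$. Choose a nonempty set
$H\subseteq V$ maximizing $e(H)/|H|^{1+\gamma}$, and put $h=|H|$ and
$d=2e(H)/h$. We may assume that the given subgraph has no isolated vertices, so
it has at most $2m$ vertices. Hence $d\ge D_0/(2m)^\gamma\ge D_0/3$.

For $v\in H$, comparing $H$ with $H\setminus\{v\}$ and using
$(1-1/h)^{\gamma}\le1-\gamma/h$ gives
\begin{equation}\label{eq:mindeg}
 d_H(v)\ge e(H)\bigl(1-(1-1/h)^{1+\gamma}\bigr)
 \ge\frac d2\Bigl(1+\frac\gamma2\Bigr).
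\end{equation}
Let each $v\in H$ select $a=\lceil d/2\rceil$ of its neighbors in $H$. For
$x\in H$, let $Y_x\subseteq N(x)$ be the set of vertices that select $x$, and
put
\[
 f_x=\one_{Y_x}-\frac{|Y_x|}{h}\one_H .
\]
The entries of $f_x$ sum to zero. By \eqref{eq:mindeg},
\[
 Q(f_x)=e(Y_x)-\frac{|Y_x|}h\sum_{v\in Y_x}d_H(v)+\frac{|Y_x|^2}{h^2}e(H)
 \le e(Y_x)-\frac{\gamma d\,|Y_x|^2}{4h}.
\]
Now $\sum_xe(Y_x)\le3T$. Also $\sum_x|Y_x|=ah$, so
$a^2h\le\sum_x|Y_x|^2\le ah^2$. For small $c$, it follows that
\[
 \sum_xQ(f_x)\le3T-\frac{\gamma d^3}{16}\le-\frac{\gamma d^3}{32},
 \qquad \sum_xf_x(v)^2\le2a\quad(v\in V).
\]

Take independent uniform signs $\sigma_x$, and let
$y=(40a\log m)^{-1/2}\sum_x\sigma_xf_x$. By Hoeffding's inequality,
$\Pr[|y_v|>1]\le2m^{-10}$ for each $v$. Apply Lemma~\ref{lem:repair} with
$\alpha=(1/2,1/2)$ and $z_v=(y_v/2,-y_v/2)$. Since $a\le d$, we get
\[
 \spb(G)\ge\frac12\cdot\frac{\gamma d^3}{32\cdot40a\log m}-O(m^{-4})
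 \ge\frac{d^2}{2560\log^2m}-O(m^{-4}),
\]
which proves the lemma.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $A$ be the adjacency matrix of $G$. Then
\[
 \Phi(A,t)=\Bigl(\frac2t-\frac{\bar t(G)}{t^2}\Bigr)w(G)\ge\frac{w(G)}t .
\]
If $k\le\delta n$, apply Lemma~\ref{lem:balance} with $R=A$ and $D=k$.

If $G$ is $k$-regular, let $B=(I-J/n)(I-A/t)$. Its column sums are zero, and
for $uv\in E$,
\[
 (BB\tr)_{uv}=-\frac2t+\frac{t(uv)}{t^2}-\frac{(1-k/t)^2}{n}.
\]
The entries of $B-I$ have absolute value at most $2/t$, and its rows have norm
at most $2\sqrt k/t$. Apply Lemma~\ref{lem:lossless} with $\eta=4k/t^2$ and
$\lambda=\eps/4$, assuming $\eps<1$. The main term is at least
$(1-\eps/2)g\,w(G)/t$. As at the end of the proof of Lemma~\ref{lem:balance},
the error term is at most $\eps g\,w(G)/(2t)$ when $\delta$ is small.
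\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a small $\eps>0$, take $\delta$ from Lemma~\ref{lem:balance}, and let $m$ be
large. Throughout, $\alpha=(1/2,1/2)$. Adding isolated vertices does not change
$\su(G)$, so in all three parts we may assume $\Delta(G)\le k:=\delta n$. The
claimed bounds decrease with $T$. We may therefore assume that $T$ is the
larger of the number of triangles of $G$ and the stated lower bound for $T$.

Let $t=3T/m$ in (i) and (iii), and $t=2T/m$ in (ii). Then $\bar t(G)\le3t$.
Recall that $\bar t(G)\le\Delta(G)$, that $\bar t(G)\le\sqrt{2m}$ by the bound
on the number of triangles, and that $n\ge\sqrt{2m}$. Hence
\[
 m^{1/5}\log m\le t\le\min\{k,\sqrt{2m}\}.
\]
Put
\[
 D_1=\frac{\delta t^2}{2\log m},\qquad D=\min\{D_1,k\}.
\]
The numerical hypotheses of Lemma~\ref{lem:balance} hold. So every response
matrix $R$ with at most $D_1$ nonzero entries in each row satisfies
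\begin{equation}\label{eq:apply}
 \su(G)\ge\spb(G)\ge\frac12\Bigl(\Phi(R,t)-\frac{\eps m}{t}\Bigr).
\end{equation}

Suppose that $G$ has a subgraph of average degree at least $\eps D_1$. Since
$t^5\ge m\log^5m$, we have
\[
 T\le tm=o(D_1^3/\log m),\qquad m^2/T\le3m/t=o(D_1^2/\log^2m).
\]
Lemma~\ref{lem:dense} then gives $\spb(G)\ge m^2/T$, and we are done. So assume
that every subgraph has average degree less than $\eps D_1$. Let $H$ be the set
of vertices of degree greater than $D_1$, and let $L=V\setminus H$. Then
\begin{equation}\label{eq:H}
 |H|\le2m/D_1,\qquad e(H)\le\eps D_1|H|/2\le\eps m .
\end{equation}

\smallskip\noindent(i)
Suppose first that $e(H,L)\ge4\sqrt\eps\,m$. For $f=\one_H-\sqrt\eps\,\one_L$,
\eqref{eq:H} gives
\[
 Q(f)=e(H)-\sqrt\eps\,e(H,L)+\eps\,e(L)\le-2\eps m .
\]
Independent random signs with means $f_v$ show that
$\su(G)\ge-Q(f)/2\ge\eps m\ge m^2/T$.

Otherwise $e(L)\ge(1-5\sqrt\eps)m$. Let $R$ be the adjacency matrix of $G[L]$,
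extended by zeros. Then
\[
 \Phi(R,t)\ge\frac{2e(L)}t-\frac{3T}{t^2}\ge(1-10\sqrt\eps)\frac mt ,
\]
and \eqref{eq:apply} gives $\su(G)\ge(1-11\sqrt\eps)\,m^2/(6T)$.

\smallskip\noindent(ii)
Order the vertices so that each has at most $D_1$ earlier neighbors. This is
possible because every subgraph has average degree less than $D_1$. Let
$R_{vx}=1$ if $x$ is an earlier neighbor of $v$, and $R_{vx}=0$ otherwise. Then
$R_{uv}+R_{vu}=1$ for every edge $uv$. Each triangle contributes exactly once to
$\sum_{uv\in E}(RR\tr)_{uv}$, through the edge joining its two later vertices.
Hence
\[
 \Phi(R,t)\ge\frac mt-\frac{T}{t^2}=\frac{m}{2t},
\]
and \eqref{eq:apply} gives $\spb(G)\ge(1-2\eps)\,m^2/(8T)$.

\smallskip\noindent(iii)
Now $t^3\ge m\log^3m$, so \eqref{eq:H} gives $|H|\le\eps t$. For $v\in L$ and
$x\in N(v)$, let $R_{vx}=1$ if $x\in L$, and $R_{vx}=2$ if $x\in H$. Let all
other entries be zero. Then $R_{uv}+R_{vu}=2$ for every edge $uv$ not contained
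in $H$, and $(RR\tr)_{uv}\le t(uv)+3|H|$ for every edge. Therefore
\[
 \Phi(R,t)\ge\frac{2(1-\eps)m}{t}-\frac{3T+3\eps tm}{t^2}=(1-5\eps)\frac mt ,
\]
and \eqref{eq:apply} gives $\spb(G)\ge(1-6\eps)\,m^2/(6T)$.

\smallskip
As $\eps$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Let $s=\lceil3T/m\rceil$, and take $\lceil2m/s^2\rceil$ disjoint copies of
$K_s$. Both $s$ and the number of copies tend to infinity. The graph has the
required numbers of edges and triangles, and $\Delta(G)=o(n)$. Each copy has
surplus at most $s/4$, so $\su(G)\le(1+o(1))m/(2s)=(1+o(1))m^2/(6T)$.

\smallskip\noindent(ii)
Let $s=\lceil2T/m\rceil$ and $\omega=m/s^3$. Both tend to infinity. Choose a
prime $p\to\infty$ with $p^6\le\omega$, and let $h$ be the power of $p$ with
$ps\le h<p^2s$. Let $X$ be an affine space over $\mathbb F_p$ with $N=ph$
points. Its affine hyperplanes have $h$ points each, and their number $N'$
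satisfies $N\le N'\le2N$. Put
\[
 \ell=\Bigl\lceil\frac{m}{shN'}\Bigr\rceil\ge\frac{\omega}{2p^5}\to\infty,
 \qquad K=\ell N'=(1+o(1))\frac{m}{sh}.
\]
List every hyperplane $\ell$ times, obtaining $X_1,\dots,X_K$. Note that
$N=o(K)$.

The graph $G$ consists of the independent set $X$ and disjoint cliques
$C_1,\dots,C_K$ of order $s$, where $C_j$ is completely joined to $X_j$. Since
$s=o(h)$, it has
\[
 K\Bigl(sh+\binom s2\Bigr)=(1+o(1))m\ \text{ edges and }\
 K\Bigl(h\binom s2+\binom s3\Bigr)=(1+o(1))T\ \text{ triangles}.
\]
Each point of $X$ lies in $K/p$ of the sets $X_j$, so it has degree
$Ks/p\le n/p$. The other vertices have degree less than $2h\le2n/p$. Thus
$\Delta(G)=o(n)$.

Let $\sigma\in\{-1,1\}^V$ describe a bisection, and let $\mu$ be the average of
$\sigma$ over $X$. Put
\[
 c_j=\sum_{v\in C_j}\sigma_v,\qquad\psi_j=\sum_{x\in X_j}(\sigma_x-\mu).
\]
The balance requirement gives $|\sum_jc_j|\le N+1$. Any two distinct points of
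$X$ lie together in the same number $\nu$ of the sets $X_j$. Hence
\[
 \sum_j\psi_j^2=\Bigl(\frac Kp-\nu\Bigr)\sum_{x\in X}(\sigma_x-\mu)^2
 \le\frac{KN}{p}=Kh .
\]
Using $c_j^2/2+c_j\psi_j\ge-\psi_j^2/2$, we obtain
\[
 Q(\sigma)=\sum_j\Bigl(\frac{c_j^2-s}{2}+c_j\psi_j+h\mu c_j\Bigr)
 \ge-\frac{K(s+h)}2-h(N+1)=-(1+o(1))\frac{Kh}{2}.
\]
The bisection has $e(G)/2-Q(\sigma)/2$ edges. Therefore
\[
 \spb(G)\le(1+o(1))\frac{Kh}4=(1+o(1))\frac{m}{4s}=(1+o(1))\frac{m^2}{8T}.
 \qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The construction for Theorem~\ref{thm:sharp}(ii) shows where the cost of
balance comes from. Most of its edges join $X$ to the cliques, so separating
$X$ from the rest is an excellent cut. But $X$ is small, and a bisection gains
almost nothing from this imbalance.

The same construction shows that the degree bound in
Theorem~\ref{thm:weighted} is nearly best possible for bisections. It has
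$\bar t(G)=(3/2+o(1))s$ and $\Delta(G)=O(\omega s^2)$, and $\omega$ may tend to
infinity arbitrarily slowly. With $t=\bar t(G)$, its bisection surplus is at
most $(3/4+o(1))m/(2t)$. So the conclusion of Theorem~\ref{thm:weighted} can
fail as soon as $\Delta(G)/t^2\to\infty$, even when $\Delta(G)=o(n)$.

Our bounds are asymptotic, and they do not imply the exact theorem
of~\cite{GGYZ2}, which holds for every degree and every order. We have also not
determined the constants when $T$ is within a logarithmic factor of $m^{6/5}$
or, for bisections, of $m^{4/3}$. It would be interesting to know how the
constant for bisections moves from $1/8$ to $1/6$ across the second window.

\end{document}
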